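\documentclass[11pt, a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}{\operatorname}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\dq}{\tilde{\tilde{/}}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\PA}{\textup{(A)}}
\newcommand{\PS}{\textup{(A$_{\mathrm{s}}$)}}

\numberwithin{equation}{section}

\title{Affine super-groups whose free actions are torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masuoka, Shibata and Shimada proved that a strongly free action on an affine super-scheme by an affine algebraic super-group with integral is a torsor over an affine quotient. We determine, over an arbitrary field, all affine super-groups $G$, algebraic or not, for which this conclusion holds, and show that for them it holds for every free action. In characteristic zero they are precisely the affine super-groups with integral. In general, the condition is that $G$ is an extension of an algebraic super-group with reductive underlying group by a super-group whose identity component is linearly reductive. In particular, Grothendieck's Theorem on quotients by finite group schemes extends to a pro-finite super-group if and only if its identity component has an integral.
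\end{abstract}

\maketitle

\section{Introduction}

Which affine super-groups have the property that all their free actions on affine super-schemes have affine quotients? This paper answers the question over an arbitrary field $k$, with no finiteness assumption on the super-groups or on the super-schemes.

\subsection{Background and our aim}
Let an affine super-group $G$ act from the right on an affine super-scheme $X$. The action is \emph{free} (resp., \emph{strongly free}) if the morphism
\[ X\times G\to X\times X,\quad (x,g)\mapsto (x,xg) \]
is a monomorphism (resp., a closed immersion). For a free action, $X\dq G$ denotes the dur (that is, fpqc) sheaf of orbits. One says that $G$ \emph{has an integral} if there is a non-zero $\cO(G)$-comodule map $\cO(G)\to k$. Masuoka, Shibata and Shimada extended theorems of Grothendieck, Oberst \cite{O} and Zubkov \cite{Z2} as follows.

\begin{theorem}[{\cite[Theorem 1.2]{MSS}}]\label{thm:known}
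Let an affine algebraic super-group $G$ act freely on an affine super-scheme $X$. Then $X\dq G$ is affine, and $X\to X\dq G$ is a $G$-super-torsor, in each of the following cases:
\begin{itemize}
\item[(I)] $G$ is finite;
\item[(II)] $G$ has an integral, and the action is strongly free.
\end{itemize}
\end{theorem}

They prove Case (I) over any commutative ring. We stay over a field, where it is included in Case (II). That case has three hypotheses: $G$ is algebraic, $G$ has an integral, and the action is strongly free. The second is severe in positive characteristic, where it excludes $SL_2$.

The closest later result is due to Masuoka, Oe and Takahashi \cite[Section 1.3]{MOT}. They show that the quotient by a free action is a super-scheme whenever the quotient of the even parts is a scheme, assuming that $\op{char}k\ne2$, $G$ is algebraic and smooth, and $X$ is locally Noetherian and smooth. Homogeneous spaces are treated in \cite{Z1}, \cite{MZ}, \cite{MT} and \cite{CS1}, and free actions by $\mathbb{A}^{0|n}$ in \cite{MO}. It is classical that a free action by an ordinary reductive algebraic group on an affine scheme has an affine quotient; see \cite{A}.

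Our aim is to replace the hypotheses of Theorem \ref{thm:known} with a condition on $G$ that is necessary and sufficient.

\subsection{Conventions}
As in \cite{MSS}, super-algebras are super-commutative and their odd elements have square zero; characteristic $2$ is allowed. We say \emph{subgroup} for closed super-subgroup. Ideals, modules and subalgebras are $\mathbb{Z}_2$-graded.

An affine super-group $G$ is \emph{linearly reductive} if all $G$-modules are semisimple. It is \emph{pro-finite} (resp., \emph{pro-\'etale}, \emph{pro-infinitesimal}) if all its algebraic quotients are finite (resp., \'etale, finite and connected). The \emph{identity component} $G^{\circ}$ is the kernel of the projection onto the largest pro-\'etale quotient; its formation commutes with field extension. We call an algebraic super-group $Q$ \emph{quasi-reductive} if the smooth algebraic group $(Q_{\bar k})_{\red}$ over the algebraic closure $\bar k$ has trivial unipotent radical. Here $Q$ need not be connected or smooth.

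\subsection{The main result}

\begin{theorem}\label{thm:main}
For an affine super-group $G$ over a field $k$, the following are equivalent:
\begin{itemize}
\item[(a)] For every free $G$-action on an affine super-scheme $X$, the dur sheaf $X\dq G$ is the affine super-scheme represented by $\cO(X)^G$, and $X\to X\dq G$ is a $G$-super-torsor;
\item[(b)] For every strongly free $G$-action on an affine super-scheme $X$, the dur sheaf $X\dq G$ is affine;
\item[(c)] $G$ has a normal subgroup $N$ such that $N^{\circ}$ is linearly reductive, and $G/N$ is algebraic and quasi-reductive.
\end{itemize}
Every affine super-group with integral satisfies these conditions. If $\op{char}k=0$, they are equivalent to
\begin{itemize}
\item[(d)] $G$ has an integral.
\end{itemize}
\end{theorem}

Thus the words ``algebraic'' and ``strongly'' can be deleted from Theorem \ref{thm:known} (II), and in characteristic zero the resulting statement characterizes the super-groups with integral. In characteristic $p$ the class is larger, and contains $GL(m|n)$, for example. It is not closed under projective limits in any characteristic, as the following shows.

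\begin{corollary}\label{cor:profinite}
A pro-finite super-group $G$ satisfies \textup{(a)} if and only if $G^{\circ}$ has an integral.
\end{corollary}

The theorem also holds for ordinary affine groups acting on ordinary affine schemes (Remark \ref{rem:ordinary}). In positive characteristic it seems to be new in that form, too.

\subsection{Our method}
Section \ref{sec:affinity} proves (c) $\Rightarrow$ (a). Property (a) is closed under extensions, so we may treat linearly reductive, quasi-reductive and pro-\'etale super-groups separately. The first are handled by reduction to $G$-simple algebras. For the other two we build on Theorem \ref{thm:known} and the classical theory.

\subsection{The core of the paper}
The main work is the proof of (b) $\Rightarrow$ (c) in Section \ref{sec:converse}. Let $N$ be a normal subgroup that is far enough from being linearly reductive. By gluing two trivial torsors we obtain an action in which $g$ can be recovered modulo $N$ from the pair $(x,xg)$, although all $N$-invariant functions are constant on one orbit (Proposition \ref{prop:glue}). The product of such actions along a descending chain of normal subgroups is strongly free, but has no affine quotient. In positive characteristic we must first pass to a pro-infinitesimal subgroup, and then relate the degrees of its invariants to the existence of integrals (Lemma \ref{lem:degree}). Example \ref{ex:alpha} shows the mechanism explicitly.

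\section{Affinity of quotients}\label{sec:affinity}

Throughout, $G$ is an affine super-group and $A=\cO(G)$.

\subsection{Basics on normal subgroups}\label{subsec:normal}
The assignment $N\mapsto A^N=\cO(G/N)$ is a bijection from the normal subgroups of $G$ onto the Hopf subalgebras of $A$, and $G\to G/N$ is an $N$-super-torsor. See \cite[Section 5]{M} and \cite{Z1}; in characteristic $2$, where $A$ is commutative, see \cite{T}. We use the resulting isomorphism theorems freely. A homomorphism is called \emph{surjective} if the corresponding map of Hopf super-algebras is injective.

We call a subgroup $K$ of $G$ \emph{large} if it is normal and $G/K$ is algebraic. Finite intersections of large subgroups are large, and $A=\bigcup_K\cO(G/K)$.

\begin{lemma}\label{lem:stable}
Let $(L_\lambda)$ be a downward directed family of subgroups of $G$ with intersection $L$, and let $K$ be large. Then all sufficiently small $L_\lambda$ have the same image in $G/K$ as $L$. In particular, if the $L_\lambda$ are normal and $L=1$, then $A=\bigcup_\lambda\cO(G/L_\lambda)$.
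\end{lemma}
\begin{proof}
The kernel of $\cO(G/K)\to\cO(L)$ is the union of the kernels of the maps $\cO(G/K)\to\cO(L_\lambda)$, and $\cO(G/K)$ is Noetherian.
\end{proof}

Suppose that $k$ is perfect of characteristic $p>0$. Let $G^{(p^r)}$ be the base change of $G$ along the $p^r$-th power map of $k$. Raising homogeneous elements to the $p^r$-th power defines the Frobenius homomorphism $G\to G^{(p^r)}$, which is natural in $G$. We denote its kernel by $G_{(r)}$, and say that $G$ has \emph{height} $\le r$ if $G=G_{(r)}$. For $r\ge1$ we have
\[ \cO(G/G_{(r)})=\{a^{p^r}\mid a\in A_0\}, \]
so that $G/G_{(r)}$ is an ordinary affine group. If $G$ is algebraic, then $G_{(r)}$ is finite, and $G/G_{(r)}$ is reduced for $r\gg0$.

\subsection{Affinity criteria}
A \emph{$G$-algebra} is the super-algebra $B=\cO(X)$ of an affine super-scheme $X$ with a $G$-action. Let $\rho:B\to B\otimes A$ be the co-action, and define
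\[ \alpha:B\otimes B\to B\otimes A,\quad \alpha(a\otimes b)=a\,\rho(b). \]
The action is free (resp., strongly free) if and only if $\alpha$ is an epimorphism of super-algebras (resp., is surjective). Let $\beta:B\otimes_{B^G}B\to B\otimes A$ be the map induced by $\alpha$.

\begin{theorem}[{\cite[Theorem 7.1]{MZ}, \cite[Theorem 2.7]{MSS}}]\label{thm:criteria}
The following are equivalent:
\begin{itemize}
\item[(i)] The action is free, and $X\dq G$ is affine;
\item[(ii)] $\alpha$ is surjective, and $B$ is an injective $G$-module;
\item[(iii)] $B$ is faithfully flat over $B^G$, and $\beta$ is bijective.
\end{itemize}
In this case $X\dq G$ is represented by $B^G$.
\end{theorem}

Condition (iii) is what it means for $X\to X\dq G$ to be a $G$-super-torsor. We then call the action, or $B$, \emph{principal}. We say that $G$ \emph{has property} \PA\ (resp., \PS) if every free (resp., strongly free) $G$-action on an affine super-scheme is principal. These are Conditions (a) and (b) of Theorem \ref{thm:main}.

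\begin{lemma}\label{lem:principal}
Let $B$ be a $G$-algebra.
\begin{itemize}
\item[(1)] If $B$ is principal, then every $G$-equivariant $B$-module is generated by its invariants, and is an injective $G$-module.
\item[(2)] If there is a $G$-algebra map $B'\to B$ with $B'$ principal, then $B$ is principal.
\item[(3)] Suppose that $A=\bigcup_i\cO(Q_i)$ and $B=\bigcup_iB(i)$ are directed unions, where $Q_i$ is a quotient of $G$, and $G$ acts on the subalgebra $B(i)$ through a principal $Q_i$-action. Then $B$ is principal.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By faithfully flat descent, $M\mapsto M^G$ is an equivalence from equivariant $B$-modules to $B^G$-modules, with inverse $B\otimes_{B^G}-$. In particular, $V\mapsto (M\otimes V)^G$ is exact on $G$-modules, which means that $M$ is injective.

(2) The image of $\alpha$ includes $1\otimes A$, since this is so for $B'$. By (1), $B$ is injective.

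(3) Condition (iii) passes to directed unions.
\end{proof}

A subgroup $H$ is called \emph{exact} if its action on $G$ by right multiplication is principal. This action is strongly free, so the condition is that $A$, or equivalently every injective $G$-module, is injective over $H$.

\begin{lemma}\label{lem:exact}
Normal subgroups and pro-finite subgroups are exact. If $k$ is perfect, then $G_{\red}$ is exact.
\end{lemma}
\begin{proof}
For normal subgroups see Section \ref{subsec:normal}. For the others we may suppose that $G$ is algebraic, by Lemma \ref{lem:principal} (3); note that the image of $G_{\red}$ in $G/K$ is $(G/K)_{\red}$. Finite subgroups are exact by Theorem \ref{thm:known} (I). The powers of the nil radical give a finite filtration of $A$ whose factors are $G_{\red}$-equivariant $\cO(G_{\red})$-modules. These are injective over $G_{\red}$, whence so is $A$.
\end{proof}

\begin{lemma}\label{lem:permanence}
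We have the following.
\begin{itemize}
\item[(1)] For a field extension $k'/k$, $G$ has \PA\ \textup{(}resp., \PS\textup{)} if and only if $G_{k'}$ has.
\item[(2)] If a normal subgroup $N$ and the quotient $G/N$ have \PA, then so has $G$.
\item[(3)] If $G$ has \PS, then so has every exact subgroup $H$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) ``If'' holds since Condition (iii) descends along $k'/k$. Conversely, a (strongly) free $G_{k'}$-action over $k'$ is also a (strongly) free $G$-action over $k$, and (iii) means the same for both.

(2) Let $G$ act freely on $X$. Then $Y=X\dq N$ is affine, and $G/N$ acts on it. Suppose $y\bar g=y$ for points of $Y$ and $G/N$. After an fpqc covering they lift to points $x$, $g$ with $xg\in xN$, whence $\bar g=1$. Therefore $G/N$ acts freely, and $X\dq G=Y\dq(G/N)$ is affine.

(3) Let $H$ act strongly freely on $X$. The action $(x,g)h=(xh,h^{-1}g)$ on $X\times G$ is principal, by Lemma \ref{lem:principal} (2) applied to $(x,g)\mapsto g^{-1}$. Let $X'$ be its affine quotient, on which $G$ acts by $[x,g]a=[x,ga]$. We have $[x,g]a=[x',g']$ if and only if $h=gag'^{-1}$ lies in $H$ and $x'=xh$. Hence the base change of $X'\times G\to X'\times X'$ along the faithfully flat morphism $(X\times G)^2\to X'\times X'$ is a base change of the closed immersion $X\times H\to X\times X$. So the $G$-action on $X'$ is strongly free, and hence principal. Since $H$ is exact, Condition (ii) holds for the $H$-action on $X'$. Now apply Lemma \ref{lem:principal} (2) to the $H$-morphism $x\mapsto[x,1]$.
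\end{proof}

\subsection{Linear reductivity and integrals}

\begin{lemma}\label{lem:integral}
Let $N$ and $N_\lambda$ denote normal subgroups of $G$.
\begin{itemize}
\item[(1)] $G$ is linearly reductive if and only if $N$ and $G/N$ are. If all $G/N_\lambda$ are linearly reductive, then so is $G/\bigcap_\lambda N_\lambda$.
\item[(2)] $G$ has an integral if and only if $N$ and $G/N$ have. Finite super-groups and linearly reductive super-groups have integrals.
\item[(3)] $G$ has an integral if and only if some injective $G$-module admits a non-zero $G$-module map to $k$. In this case every exact subgroup has an integral.
\item[(4)] If $G$ has an integral, then it has a large linearly reductive subgroup.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Linear reductivity means that the module $k$ is injective, or equivalently, that taking invariants is exact on finite-dimensional modules. This gives the first assertion, since $N$ is exact. The second follows for two subgroups, since $N_\lambda/(N_\lambda\cap N_\mu)$ is normal in $G/N_\mu$, and then in general by Lemma \ref{lem:stable}.

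(2) See \cite[Lemma 3.11 and Remark 3.6]{MSS}.

(3) The injective modules are the direct summands of direct sums of copies of $A$ and its degree shift.

(4) The injective hull $I$ of $k$ is finite-dimensional by \cite[Proposition 3.5]{MSS}, so the kernel $N$ of the action on $I$ is large. As an $N$-module, $I$ is trivial and injective. Hence $k$ is injective over $N$.
\end{proof}

\subsection{Quotients by linearly reductive super-groups}
A $G$-algebra $B\ne0$ is \emph{$G$-simple} if its only $G$-stable ideals are $0$ and $B$. Over an algebraically closed field, Coulembier and Sherman \cite{CS2} describe such algebras and prove that their equivariant modules are flat, in a much wider setting. We give a direct proof of what we need.

\begin{lemma}\label{lem:flatten}
Let $B$ be a $G$-algebra, and let $M\ne0$ be an equivariant $B$-module that is finitely generated over $B$. There is a $G$-stable ideal $I\ne B$ such that $M/IM$ is projective of constant positive rank over $B/I$.
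\end{lemma}
\begin{proof}
By rank we mean the total dimension of the fibres at the points of $X=\op{Spec}B$. Let $n\ge1$ be the largest dimension of a fibre of $M$. Let $Z(R)\subset X(R)$ consist of those $x:B\to R$ for which $M\otimes_xR$ is projective of constant rank $n$. By Nakayama's Lemma, locally on $X$ there is a surjection $\phi$ onto $M$ from a free module with $n$ homogeneous generators. There, $x\in Z(R)$ if and only if $\phi\otimes_xR$ is bijective, that is, if and only if $x$ kills the coordinates of all elements of $\op{Ker}\phi$. Thus $Z$ is a non-empty closed super-subscheme. It is $G$-stable since $M\otimes_xR\simeq M\otimes_{xg}R$ for $g\in G(R)$. Let $I$ be its ideal.
\end{proof}

An equivariant module is the directed union of its finitely generated equivariant submodules. Hence all equivariant modules over a $G$-simple algebra are flat.

\begin{lemma}\label{lem:simple}
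If $B$ is $G$-simple and the action is free, then $B$ is principal.
\end{lemma}
\begin{proof}
Every non-zero homogeneous invariant is invertible, so $C=B^G$ is a purely even field. Among equivariant $B$-modules, $B$ is a simple object with endomorphism ring $C$, and it is not isomorphic to its degree shift. Hence, for a super-vector space $V$ over $C$, every subobject of $V\otimes_CB$ is of the form $V'\otimes_CB$. It follows that every $(G\times G)$-stable ideal of $D=B\otimes_CB$ is of the form $J\otimes_CB$, with $J$ a $G$-stable ideal of $B$. Thus $D$ is $(G\times G)$-simple.

Let $G\times G$ act on $X\times G$ by $(x,g)(a,b)=(xa,a^{-1}gb)$. Then $\beta:D\to D'=B\otimes A$ is equivariant. Therefore it is injective, and its cokernel $L$ is flat over $D$. Since $\beta$ is an epimorphism of super-algebras, $\beta\otimes_DD'$ is bijective, so $L\otimes_DD'=0$. By flatness $L\subset L\otimes_DD'$, whence $L=0$. This proves Condition (iii).
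\end{proof}

\begin{prop}\label{prop:linred}
Every linearly reductive affine super-group has \PA.
\end{prop}
\begin{proof}
Let such a $G$ act freely on $X=\op{Spec}B$. We need only show that $\alpha$ is surjective. We claim that for every $G$-module $V$, the $B$-module $B\otimes V$ is generated by invariants. We may suppose $\dim V<\infty$. Let $M$ be the quotient of $B\otimes V$ by the submodule generated by the invariants, and assume $M\ne0$. Choose $I$ as in Lemma \ref{lem:flatten}, and a maximal proper $G$-stable ideal $P\supset I$. Then $M/PM\ne0$. But $B/P$ is principal by Lemma \ref{lem:simple}, so $(B/P)\otimes V$ is generated by invariants. These lift to invariants in $B\otimes V$, whence $M/PM=0$, a contradiction.

Apply the claim to $B\otimes A=\cO(X\times G)$, with the action $(x,g)a=(xa,a^{-1}g)$. The invariants form $\rho(B)$, so $B\rho(B)=B\otimes A$.
\end{proof}

\subsection{Quotients by quasi-reductive and pro-\'etale super-groups}
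We use the following standard fact. An action by an ordinary algebraic group on an ordinary affine scheme $Y$ is free if the scheme-theoretic stabilizers of all geometric points are trivial. Indeed, the augmentation ideal of the stabilizer group scheme over $Y$ is finitely generated, and then vanishes by Nakayama's Lemma.

\begin{prop}\label{prop:quasired}
Every quasi-reductive algebraic super-group has \PA.
\end{prop}
\begin{proof}
Let $G$ be such a super-group. We may suppose $k=\bar k$.

Suppose $\op{char}k=0$, and let $G$ act freely on $\op{Spec}B$. The group $G_{\ev}$, represented by $A/(A_1)$, is linearly reductive. By Proposition \ref{prop:linred}, $\alpha$ is surjective modulo the ideal $B\otimes(A_1)$. This ideal is generated by finitely many odd elements, so their products generate $B\otimes A$ as a $B\otimes B$-module. A module-finite epimorphism of super-algebras is surjective \cite[proof of Proposition 2.6]{MSS}. Hence the action is strongly free. Since $G$ has an integral by \cite[Theorem 3.7]{MSS}, Theorem \ref{thm:known} (II) applies.

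Suppose $\op{char}k>0$. For $r\gg0$ the group $G/G_{(r)}$ is reduced, and so is a quotient of $G_{\red}$. By Theorem \ref{thm:known} (I) and Lemma \ref{lem:permanence} (2), we may therefore suppose that $G$ is an ordinary connected reductive group. Let it act freely on $\op{Spec}B$. It then acts on the scheme $Y=\op{Spec}B_0$. All geometric points of $Y$ lie in the stable closed subscheme $\op{Spec}B/(B_1)$, on which $G$ acts freely. Hence $G$ acts freely on $Y$, and the stack $[Y/G]$ is a quasi-compact and quasi-separated algebraic space. By Haboush's Theorem it is adequately affine, and an adequately affine algebraic space is affine; see \cite[Theorems 9.1.4 and 4.3.1]{A}. Thus $B_0$ is principal, and so is $B$ by Lemma \ref{lem:principal} (2).
\end{proof}

\begin{prop}\label{prop:etale}
Every pro-\'etale affine group has \PA.
\end{prop}
\begin{proof}
We may suppose $k=\bar k$, so that $G$ is an abstract pro-finite group. Let it act freely on $\op{Spec}B$, and let $N$ be an open normal subgroup. The geometric points of $\op{Spec}B_0^N$ are the $N$-orbits of geometric points of $\op{Spec}B_0$. This is well known for finite groups, and follows in general by integrality and compactness. So $G/N$ acts freely on these points, and hence on $\op{Spec}B_0^N$. The latter action is principal by Theorem \ref{thm:known} (I). By Lemma \ref{lem:principal} (3) and (2), $B_0=\bigcup_NB_0^N$ and $B$ are principal.
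\end{proof}

\section{Free actions without affine quotient}\label{sec:converse}

In Sections \ref{subsec:prelim}--\ref{subsec:charp} we suppose that $k$ is algebraically closed, and prove the following.

\begin{theorem}\label{thm:converse}
Suppose that $G$ has \PS.
\begin{itemize}
\item[(1)] Every algebraic quotient of $G$ is quasi-reductive.
\item[(2)] $G$ has a large subgroup $N$ such that $N^{\circ}$ is linearly reductive.
\end{itemize}
\end{theorem}

\subsection{Preliminary results}\label{subsec:prelim}
Part 1 is a variant of Matsushima's criterion; cf.~\cite{R}.

\begin{proof}[Proof of Theorem \ref{thm:converse} \textup{(1)}]
By Lemmas \ref{lem:exact} and \ref{lem:permanence}, $H=G_{\red}$ has \PS. Embed $H$ into a product $\Gamma$ of ordinary general linear groups. It acts strongly freely on $\Gamma$, so $\cO(\Gamma)$ is an injective $H$-module.

Let $Q$ be an algebraic quotient of $G$; then $Q_{\red}$ is a quotient of $H$. Let $U$ be an ordinary finite-dimensional $Q_{\red}$-module with a fixed vector $u\ne0$. There is an $H$-module map $U\to\cO(\Gamma)$ sending $u$ to $1$. Its image lies in a finite-dimensional $\Gamma$-submodule, on which $\Gamma$ acts through finitely many factors. By \cite{H}, some $\Gamma$-invariant form of positive degree on that submodule does not vanish at $1$. Its pull-back to $U$ is invariant and does not vanish at $u$. Thus $Q_{\red}$ is geometrically reductive, and hence reductive \cite{NM}.
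\end{proof}

For Part 2 we need to measure the failure of linear reductivity. We regard a finite-dimensional super-vector space $U$ as the affine super-scheme $R\mapsto(U\otimes R)_0$. A \emph{form} on $U$ is an element of the polynomial super-algebra $\cO(U)$ that is homogeneous for the polynomial degree. The following is the degree of reductivity of Kohls and Sezer \cite{KS}, taken over all modules.

\begin{definition}
For an affine super-group $N$, let $\delta(N)$ be the least $d\ge1$ with the following property: for every finite-dimensional $N$-module $U$ and every even $0\ne u\in U^N$, some $N$-invariant form on $U$ of degree between $1$ and $d$ does not vanish at $u$. If there is no such $d$, put $\delta(N)=\infty$.
\end{definition}

Thus $\delta(N)=1$ if and only if $N$ is linearly reductive.

\begin{definition}
A normal subgroup $N$ of $G$ is \emph{obstructive} if either
\begin{itemize}
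\item[(i)] $\op{char}k=0$ and $\delta(N)>1$, or
\item[(ii)] $\op{char}k=p>0$, and for some $r\ge1$, $G/N$ has height $\le r$ and $\delta(N)>p^{r-1}$.
\end{itemize}
\end{definition}

\subsection{A gluing construction}

\begin{prop}\label{prop:glue}
Let $N$ be an obstructive subgroup of $G$, and put $Q=G/N$. There exist a $G$-algebra $B$, a surjective $G$-algebra map $\omega:B\to\cO(Q)$ and a large subgroup $K$ of $G$ such that
\begin{itemize}
\item[(1)] $N\cap K$ acts trivially on $B$,
\item[(2)] the image of $\alpha:B\otimes B\to B\otimes A$ includes $1\otimes\cO(Q)$, and
\item[(3)] $\omega(B^N)=k$.
\end{itemize}
\end{prop}
\begin{proof}
Put $e=1$ in Case (i), and $e=p^{r-1}$ in Case (ii). Since $\delta(N)>e$, there is a finite-dimensional $N$-module with an even fixed vector $\ne 0$ at which all invariant forms of degrees $1,\dots,e$ vanish. Since $A$ is injective over $N$, we can map this module to $A$ so that the vector goes to $u:=1$. Let $U\subset A$ be a finite-dimensional $G$-submodule including the image. Then $u$ is fixed by $G$, and all $N$-invariant forms on $U$ of degrees $1,\dots,e$ vanish at $u$. Let $K$ be the kernel of the action on $U$. We write this action on the right, $xg=g^{-1}x$.

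Let $W\subset U$ be defined by the vanishing of all forms of degree $>e$. Embed $T=\op{Spec}k[t]/(t^{e+1})$ into $W$ by $t\mapsto tu$. Then $W$ is $G$-stable, $G$ fixes $T$ pointwise, and
\begin{equation}\label{eq:constant}
\text{every $N$-invariant function on $W$ is constant on $T$.}
\end{equation}
Choose an even linear form $\ell$ on $U$ with $\ell(u)=1$.

Embed $Q$ into a product $\Gamma=\prod_jGL(V_j)$, with $V_j$ finite-dimensional super-vector spaces. Write $\bar g$ for the image in $\Gamma$ of a point $g$ of $G$. Let $E=\prod_j\op{End}(V_j)$. Thus $\cO(E)$ is the polynomial super-algebra in the matrix entries, and $\cO(\Gamma)$ is obtained by inverting the determinants of the diagonal blocks. Since $\ell$ is nilpotent on $W$, we have a morphism
\[ \Phi:W\times W\times E\to\Gamma,\quad \Phi(x,y,m)=1+\ell(x)\ell(y)m. \]

\emph{The action.} Let $S\subset W\times W$ be the scheme-theoretic union of $S_1=W\times T$ and $S_2=T\times W$. Put
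\[ X=S\times E\times\Gamma,\quad X_i=S_i\times E\times\Gamma,\quad B=\cO(X), \]
and define $X\times G\to X$ by
\begin{equation}\label{eq:action}
(x,y,m,\gamma)g=\big(xg,\ yg,\ m,\ \Phi(x,yg,m)\,\Phi(x,y,m)^{-1}\gamma\,\bar g\big).
\end{equation}
On $X_1$ we have $yg=y$, and the formula reads
\begin{equation}\label{eq:X1}
(x,y,m,\gamma)g=(xg,y,m,\gamma\bar g).
\end{equation}
On $X_2$ we have $xg=x$. In terms of the coordinate $\eta=\Phi(x,y,m)^{-1}\gamma$ the formula reads
\begin{equation}\label{eq:X2}
(x,y,m,\eta)g=(x,yg,m,\eta\bar g).
\end{equation}
Both are actions. Since $B\to\cO(X_1)\times\cO(X_2)$ is injective, and remains so after tensoring with $A\otimes A$, the formula \eqref{eq:action} defines an action on $X$. Let $\omega$ correspond to the equivariant closed immersion $Q\to X$, $\gamma\mapsto(0,0,0,\gamma)$.

Property (1) is clear. For (2), define $\theta:X\times X\to\Gamma$ by
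\[ \theta\big((x,y,m,\gamma),(x',y',m',\gamma')\big)=\gamma^{-1}\Phi(x,y,m)\,\Phi(x,y',m)^{-1}\gamma'. \]
Then $\theta(\xi,\xi g)=\bar g$ for all points $\xi$ of $X$. This gives (2), since $\cO(\Gamma)\to\cO(Q)$ is surjective.

\emph{The invariants.} Let $b\in B^N$, and write $b(s,t,m,\gamma)$ for its restriction to $T\times T\times E\times\Gamma$. In each of \eqref{eq:X1} and \eqref{eq:X2}, $N$ acts only on the factor $W$. By \eqref{eq:constant} we therefore have
\[ b(s,t,m,\gamma)=b(0,t,m,\gamma),\qquad b(s,t,m,(1+stm)\eta)=b(s,0,m,\eta). \]
The second equation at $s=0$, combined with the first, shows that $b(s,t,m,\gamma)$ is a function $c(m,\gamma)$ of $m$ and $\gamma$ alone. The map $k[z]/(z^{e+1})\to\cO(T\times T)$, $z\mapsto st$, is injective. So the second equation becomes
\[ c(m,(1+zm)\gamma)=c(m,\gamma)\quad\text{in}\quad k[z]/(z^{e+1})\otimes\cO(E)\otimes\cO(\Gamma). \]
Grade this algebra by giving $z$, the entries of $m$, and $\cO(\Gamma)$ the degrees $-1$, $1$ and $0$, respectively. For $f(\gamma)=c(0,\gamma)$, the component of degree $0$ reads $f((1+zm)\gamma)=f(\gamma)$. Replacing $m$ with $m\gamma^{-1}$, we obtain
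\begin{equation}\label{eq:taylor}
f(\gamma+zm)=f(\gamma).
\end{equation}
Note that $\omega(b)$ is the restriction of $f$ to $Q$.

In Case (i), \eqref{eq:taylor} says that all partial derivatives of $f$ vanish, so $f$ is constant.

In Case (ii), write $f=P/D^{p^r}$, where $P\in\cO(E)$ and $D$ is a product of block determinants. Since $z^{p^r}=0$, Equation \eqref{eq:taylor} holds for $D^{p^r}$, and hence for $P$. Let only one entry of $m$ be non-zero. We see that no odd variable occurs in $P$, and that each exponent $n$ with which an even variable occurs satisfies $\binom{n}{j}=0$ in $k$ for $1\le j\le p^{r-1}$. This forces $p^r\mid n$. Thus $f$ is the $p^r$-th power of an even element. Since $Q$ has height $\le r$, the restriction of $f$ to $Q$ is constant.
\end{proof}

The cocycle in \eqref{eq:action} is a function of a pair of points of $S$. Cocycles of such a kind also underlie Raicu's non-effective equivalence relations \cite[Appendix]{K}.

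\subsection{Descending chains, and the proof in characteristic zero}

\begin{prop}\label{prop:chain}
Suppose that $G$ has a descending chain $(N_\lambda)_{\lambda\in\Lambda}$ of obstructive subgroups, indexed by a non-empty well-ordered set, with $\bigcap_\lambda N_\lambda=1$. Then $G$ does not have \PS.
\end{prop}
\begin{proof}
No $N_\lambda$ is trivial, so $\Lambda$ has no largest element. Discarding an initial segment, we may suppose $N_\lambda\ne G$ for all $\lambda$. Choose $B(\lambda)$, $\omega_\lambda$ and $K_\lambda$ for $N_\lambda$ by Proposition \ref{prop:glue}. By Lemma \ref{lem:stable} there is $\lambda^+>\lambda$ with $N_{\lambda^+}\subset K_\lambda$. Choose a maximal subset of $\Lambda$ in which $\mu<\lambda$ implies $\mu^+\le\lambda$. It is cofinal, since otherwise a sufficiently large element could be added. Replacing $\Lambda$ with it, we may suppose that
\begin{equation}\label{eq:trivial}
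\text{$N_\lambda$ acts trivially on $B(\mu)$ whenever $\mu<\lambda$.}
\end{equation}

Let $B=\bigotimes_\lambda B(\lambda)$, and let $\omega:B\to A$ be the $G$-algebra map induced by the $\omega_\lambda$. Since $A=\bigcup_\lambda\cO(G/N_\lambda)$, both $\omega$ and $\alpha:B\otimes B\to B\otimes A$ are surjective. In particular, the action is strongly free.

Let $N$ be the first member of the chain. We claim $\omega(B^N)=k$. An element $b\in B^N$ lies in $B(\lambda_1)\otimes\dots\otimes B(\lambda_n)$ for some $\lambda_1<\dots<\lambda_n$. We use induction on $n$, the case $n=0$ being trivial. Write this tensor product as $B'\otimes B(\lambda)$ with $\lambda=\lambda_n$. Since $N_\lambda\subset N$, \eqref{eq:trivial} gives $b\in B'\otimes B(\lambda)^{N_\lambda}$. By Proposition \ref{prop:glue} (3), $(\op{id}\otimes\omega_\lambda)(b)=b'\otimes1$ for some $b'\in B'$. This $b'$ is $N$-invariant, and $\omega(b)=\omega(b')\in k$.

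If $B$ were principal, then $\op{Ker}\omega$ would be an injective $G$-module by Lemma \ref{lem:principal} (1). Then $\omega$ would split $G$-linearly, and $\omega(B^N)=A^N\ne k$. Hence $B$ is not principal.
\end{proof}

\begin{prop}\label{prop:heightone}
Suppose that $G$ has \PS, and that either $\op{char}k=0$, or $\op{char}k>0$ and $G$ has height $\le1$. Then $G$ has a large linearly reductive subgroup.
\end{prop}
\begin{proof}
Assume the contrary. Among the families of large subgroups whose intersection is linearly reductive, choose one, $(K_\lambda)_{\lambda<\kappa}$, of least cardinality $\kappa$. Such families exist, since all large subgroups together have trivial intersection. By assumption $\kappa$ is infinite. Let $L=\bigcap_\lambda K_\lambda$. By minimality, $M_\lambda=\bigcap_{\mu\le\lambda}K_\mu$ is not linearly reductive for any $\lambda<\kappa$.

Let $N_\lambda$ be the intersection of $M_\lambda$ with all large subgroups $K$ of $G$ for which the image of $M_\lambda$ in $G/K$ is linearly reductive. By Lemma \ref{lem:integral} (1), $M_\lambda/N_\lambda$ is linearly reductive, so $N_\lambda$ is not. Under our hypotheses $N_\lambda$ is therefore obstructive. For $\mu>\lambda$ the image of $M_\mu$ in $G/K$ is normal in that of $M_\lambda$, whence $N_\mu\subset N_\lambda$. Finally, for any large $K$, some $M_\lambda$ has the same image in $G/K$ as $L$, by Lemma \ref{lem:stable}. Then $N_\lambda\subset K$. Thus $\bigcap_\lambda N_\lambda=1$, which contradicts Proposition \ref{prop:chain}.
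\end{proof}

This proves Theorem \ref{thm:converse} in characteristic zero.

\subsection{Proof in positive characteristic}\label{subsec:charp}
Suppose $\op{char}k=p>0$. The last proposition does not suffice here, since a group such as $\varprojlim_r\alpha_{p^r}$ has trivial Frobenius kernels.

\subsubsection{Pro-infinitesimal super-groups}

\begin{lemma}\label{lem:degree}
If $N$ is a pro-finite super-group with $\delta(N)<\infty$, then $N/N_{(i)}$ has an integral for some $i\ge0$.
\end{lemma}
\begin{proof}
Replacing $N$ with $N/N_{(1)}$, which does not increase $\delta$, we may suppose that $N$ is an ordinary affine group. We work with purely even modules. Let $\op{TS}^d(I)\subset I^{\otimes d}$ denote the symmetric tensors. By a form of degree $d$ on a possibly infinite-dimensional module $I$ we mean a compatible family of forms of degree $d$ on its finite-dimensional submodules. This is the same as a linear form on $\op{TS}^d(I)$.

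Put $d=\delta(N)!$. On each finite-dimensional submodule $U\ni1$ of $\cO(N)$ there is an invariant form of degree $d$ that does not vanish at $1$. So $1^{\otimes d}$ is non-zero in the largest trivial quotient of $\op{TS}^d(U)$. Forming this quotient commutes with direct limits. Hence the injective module $\cO(N)$ has a non-zero invariant form of degree $d$.

We now prove, by induction on $d\ge1$, that the conclusion holds for every ordinary pro-finite $N$ having an injective module $I$ with a non-zero invariant form $f$ of degree $d$. The differential of $f$ is an invariant linear form on the injective module $I\otimes\op{TS}^{d-1}(I)$. If it is non-zero, then $N$ has an integral by Lemma \ref{lem:integral} (3).

If it is zero, then on each finite-dimensional submodule $U$, $f$ is a polynomial in the $p$-th powers of the coordinates. Thus $p\mid d$, and $f$ is the pull-back of a unique form $f'$ of degree $d/p$ on $I^{(p)}$ along the Frobenius morphisms $U\to U^{(p)}$. These are faithfully flat and equivariant along $N\to N^{(p)}$. Hence $f'$ is invariant under the subgroup $N'=N/N_{(1)}$ of $N^{(p)}$. The module $I^{(p)}$ is injective over $N^{(p)}$, and so over $N'$ by Lemma \ref{lem:exact}. By induction, $N'/N'_{(i)}=N/N_{(i+1)}$ has an integral for some $i$.
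\end{proof}

\begin{prop}\label{prop:proinf}
A pro-infinitesimal super-group $G$ with \PS\ has an integral.
\end{prop}
\begin{proof}
We begin with an observation on a pro-finite super-group $H$ and a normal subgroup $N$:
\begin{equation}\label{eq:frob}
\text{if $N$ has an integral and $H/N$ has height $\le r$, then $H/H_{(r)}$ has an integral.}
\end{equation}
Indeed, by naturality the Frobenius homomorphism embeds $H/H_{(r)}$ into $N^{(p^r)}$, and Lemmas \ref{lem:exact} and \ref{lem:integral} (3) apply.

The normal subgroup $G_{(1)}$ has \PS. By Proposition \ref{prop:heightone} it is an extension of a finite super-group by a linearly reductive one, so it has an integral. By \eqref{eq:frob} for $G_{(1)}\subset G_{(i+1)}$, each $G_{(i+1)}/G_{(i)}$ has an integral. Therefore every $G_{(i)}$ has an integral.

For $r\ge1$ let $N_r$ be the intersection of all normal subgroups with quotient of height $\le r$. Then $G/N_r$ has height $\le r$. The $N_r$ form a descending chain, whose intersection is trivial since $G$ is pro-infinitesimal. By Proposition \ref{prop:chain} some $N_r$ is not obstructive, so that $\delta(N_r)\le p^{r-1}$. By Lemma \ref{lem:degree}, $N_r/(N_r)_{(i)}$ has an integral for some $i$. So has $(N_r)_{(i)}$, being normal in $G_{(i)}$. Hence $N_r$ has an integral. By \eqref{eq:frob} $G/G_{(r)}$ has an integral, and therefore $G$ has.
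\end{proof}

\subsubsection{The general case}

\begin{lemma}\label{lem:kernels}
Let $P$ be an algebraic super-group.
\begin{itemize}
\item[(1)] If $P\to Q$ is surjective and $Q$ is infinitesimal, then $P_{(r)}\to Q$ is surjective for $r\gg0$.
\item[(2)] If $P^{\circ}$ is not linearly reductive, then neither is $P_{(r)}$ for $r\gg0$.
\end{itemize}
\end{lemma}
\begin{proof}
By Krull's Intersection Theorem, the ideals of the $P_{(r)}$ in the local super-ring $\cO_{P,1}$ have zero intersection.

(1) The map $\cO(Q)\to\cO_{P,1}$ is flat and local, hence injective. Since $\cO(Q)$ is finite-dimensional, it embeds into $\cO(P_{(r)})$ for $r\gg0$.

(2) Otherwise every $P_{(r)}$ is linearly reductive, by Lemma \ref{lem:integral} (1). For a finite-dimensional $P^{\circ}$-module $V$, the spaces $V^{P_{(r)}}$ stabilize at some $V'$. The subgroup of $P^{\circ}$ fixing $V'$ pointwise includes all $P_{(r)}$, and so includes an open neighborhood of $1$. It is therefore open, and equals $P^{\circ}$. Thus $V^{P^{\circ}}=V^{P_{(r)}}$ for $r\gg0$, and taking $P^{\circ}$-invariants is exact, a contradiction.
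\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse} \textup{(2)} in positive characteristic]
Assume that $M^{\circ}$ is not linearly reductive for any large $M$. Given such an $M$, there is a large $M'\subset M$ such that the image of $M^{\circ}$ in $M/M'$ is not linearly reductive. This image is normal in $(M/M')^{\circ}$. So we obtain large subgroups
\[ G=M_0\supset M_1\supset M_2\supset\cdots \]
such that no $(M_n/M_{n+1})^{\circ}$ is linearly reductive.

We define infinitesimal subgroups $H_n\subset G/M_n$ as follows. Put $H_0=1$. Let $P$ be the inverse image of $H_n$ in $G/M_{n+1}$, and put $H_{n+1}=P_{(r)}$. By Lemma \ref{lem:kernels} we can choose $r$ so that $H_{n+1}\to H_n$ is surjective, and its kernel $(M_n/M_{n+1})_{(r)}$ is not linearly reductive.

Consider the subgroups of $G$ whose image in $G/M_n$ is $H_n$ for every $n$. By Lemma \ref{lem:stable}, the intersection of the inverse images of all $H_n$ is such a subgroup, and so is the intersection of any chain of such subgroups. By Zorn's Lemma there is a minimal one, $H$. Put $J_n=H\cap M_n$. Then $H/J_n=H_n$, and $J_n/J_{n+1}$ is not linearly reductive.

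We claim that $H$ is pro-infinitesimal. Let $K$ be a large subgroup of $H$. By Lemma \ref{lem:stable}, $KJ_n$ is independent of $n$ for $n\gg0$. The quotient $H/KJ_n$ is infinitesimal, so $(H/K)_{(r)}$ maps onto it for some $r$. The inverse image $H'$ of $(H/K)_{(r)}$ in $H$ then satisfies $H'J_n=H$ for all $n$. By minimality $H'=H$, and $H/K$ is infinitesimal, as claimed.

By Lemmas \ref{lem:exact} and \ref{lem:permanence}, $H$ has \PS. By Proposition \ref{prop:proinf} and Lemma \ref{lem:integral} (4), it has a large linearly reductive subgroup $L$. For $n\gg0$ we have $LJ_n=LJ_{n+1}$. Then $J_n/J_{n+1}$ is a quotient of the normal subgroup $L\cap J_n$ of $L$, and so is linearly reductive. This is a contradiction.
\end{proof}

\subsection{Proof of the main result}
Let $k$ be an arbitrary field again.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(c) $\Rightarrow$ (a). The super-groups $N^{\circ}$, $N/N^{\circ}$ and $G/N$ have \PA\ by Propositions \ref{prop:linred}, \ref{prop:etale} and \ref{prop:quasired}. Apply Lemma \ref{lem:permanence} (2) twice.

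(a) $\Rightarrow$ (b). This is trivial.

(b) $\Rightarrow$ (c). By Lemma \ref{lem:permanence} (1), $G_{\bar k}$ has \PS. Theorem \ref{thm:converse} (2) gives a large subgroup $M$ of $G_{\bar k}$ with $M^{\circ}$ linearly reductive. Since $\cO(G_{\bar k}/M)$ is finitely generated, $G$ has a large subgroup $N$ with $N_{\bar k}\subset M$. Now $N^{\circ}_{\bar k}$ is normal in $N_{\bar k}\cap M^{\circ}$, which is normal in $M^{\circ}$. Hence $N^{\circ}_{\bar k}$, and so $N^{\circ}$, is linearly reductive. By Theorem \ref{thm:converse} (1), $G/N$ is quasi-reductive.

It remains to compare (c) and (d). By \cite[Theorems 3.7 and 3.8]{MSS}, an algebraic super-group with integral is quasi-reductive, and the converse holds in characteristic zero. So (d) implies (c) in any characteristic, by Lemma \ref{lem:integral} (4) and (2). In characteristic zero, pro-\'etale groups are linearly reductive. Thus (c) implies that $N$ and $G/N$ have integrals, which gives (d).
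\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:profinite}]
If $G^{\circ}$ has an integral, then $G^{\circ}$ and $G/G^{\circ}$ have \PA, and so has $G$. Conversely, let $N$ be as in (c). The subgroup $N\cap G^{\circ}$ is pro-infinitesimal, and hence equals $N^{\circ}$. Thus $G^{\circ}/N^{\circ}$ is finite, and $G^{\circ}$ has an integral by Lemma \ref{lem:integral} (2).
\end{proof}

\subsection{Remarks and an example}

\begin{rem}
Suppose that $G$ satisfies the conditions of Theorem \ref{thm:main}. Then every free action on an affine super-scheme $X$ is strongly free. If $X$ is Noetherian, then so is $X\dq G$, by faithful flatness. If in addition $G$ is algebraic, then $X\dq G$ coincides with the fppf quotient by \cite[Theorem 2.7 (2)]{MSS}.
\end{rem}

\begin{rem}
An infinite product of copies of $\mathbb{A}^{0|1}$ violates (c) over every field, although its even part is trivial. So for non-algebraic $G$, the affinity of $X\dq G$ is not determined by the action of the even parts.
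\end{rem}

\begin{rem}\label{rem:ordinary}
If $G$ is an ordinary affine group, all the actions constructed in this section and in Lemma \ref{lem:permanence} can be taken purely even. Hence Theorem \ref{thm:main} remains true when $X$ ranges over ordinary affine schemes only. In characteristic $p$, Condition (c) fails for an infinite product of copies of $SL_2$, and for the projective limit of $SL_2$ along the Frobenius homomorphism. These are projective limits of reductive groups, and each acts strongly freely on some affine scheme with non-affine quotient.
\end{rem}

\begin{example}\label{ex:alpha}
Suppose $\op{char}k=p>0$. Let $G=\prod_{n\ge1}\alpha_p$, so that $A$ is generated by primitive elements $t_n$ with $t_n^p=0$. Let $B=\bigotimes_{n\ge1}B(n)$, where each $B(n)$ is a copy of
\[ k[x,y,z,u,v]/(x^p,y^p,z^p,u^2,uv,v^2). \]
Let $u$ and $v$ be invariant, and define the co-action on $B(n)$ by
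\[ \rho(x)=x+ut_{n+1},\quad \rho(y)=y+vt_{n+1},\quad \rho(z)=z+t_n+xv\,t_{n+1}. \]
This is a co-action because $xv$ is invariant. The action is strongly free, since $t_n=\rho(z)-z-x(\rho(y)-y)$.

If $B$ were injective, there would exist $\theta\in B$ with $\rho(\theta)=\theta+t_1$. Choose such a $\theta$ in $B(1)\otimes\dots\otimes B(n)$ with $n$ minimal; clearly $n\ge1$. Taking the coefficient of $t_{n+1}$, we see that $\theta$ is killed by the derivation $u\partial_x+v(\partial_y+x\partial_z)$ of the last factor. So its reduction modulo $(u,v)$ is killed by $\partial_x$ and $\partial_y+x\partial_z$, and hence by their commutator $\partial_z$. Therefore $\theta$ is congruent, modulo the stable ideal $(x,y,u,v)$ of the last factor, to an element of $B(1)\otimes\dots\otimes B(n-1)$. That element satisfies the same equation, which contradicts minimality.

Thus $(\op{Spec}B)\dq G$ is not affine. Since $\op{Spec}B$ has only one point, the quotient is not even a scheme.
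\end{example}

\end{document}
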